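\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\val}{\mathsf{val}}
\DeclareMathOperator{\inter}{inter}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title{Tight bounds for forecast aggregation via additional queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a principal can aggregate the overlapping information of $n$ experts by paying them to predict one another's answers.
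Frongillo, Monroe, Neyman and Waggoner showed that linear rules of order and agent complexity $d=\omega(\sqrt n)$ achieve worst-case error $O(e^{-4d/\sqrt n})$.

We determine the optimal error up to an absolute constant factor, for every $1\le d<n$ and with no linearity assumption. It is
\[
\Theta\left(\frac{n}{n+d^2}\cdot\frac{n^{2n}}{(n+d)^{n+d}(n-d)^{n-d}}\right).
\]
This also determines, up to a constant factor, the error of the best degree-$d$ approximation to the OR function.
We then bound the number of queries as well.
With $q$ queries, order $k$ and agent complexity $a\le n/2$, the optimal error is $\exp(-\Theta(M/n))$, where $M=\min\{k^2,a^2,a\ln(1+q/a)\}$.
Thus reasoning of order $O(\sqrt n)$ gives small error with only $O(n)$ queries, whereas reasoning about only $O(\sqrt n)$ experts requires exponentially many.
\end{abstract}

\section{Introduction}

A principal who consults several experts rarely knows how their information overlaps.
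Robust aggregation seeks rules that are accurate whatever the overlap may be \cite{ABS18,NR22}.
Little can be guaranteed when experts report only their own forecasts, so Frongillo, Monroe, Neyman and Waggoner \cite{FMNW25} proposed asking them to predict each other's answers too.
They measure the cost of such a scheme in three ways: the number of questions (\emph{query complexity}), the longest chain of predictions of predictions (\emph{order complexity}), and the largest number of experts involved in one question (\emph{agent complexity}).

Their main theorem concerns the partial information model, where each set $T$ of experts shares an independent signal $X_T$ and the target is $Y=\sum_T X_T$.
Among \emph{linear} rules of order and agent complexity $d$, the best error is $1-\Theta(d^2/n)$ if $d=o(\sqrt n)$, and it is $O(e^{-4d/\sqrt n})$ if $d=\omega(\sqrt n)$.
The theorem does not cover nonlinear rules, gives no matching lower bound above $\sqrt n$, and places no limit on the number of queries.
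An extreme case, which goes back to Linial and Nisan \cite{LN90}, shows that the last two points matter.

\begin{example}
Let $d=n-1$, and let $p$ be the polynomial of degree $n-1$ with $p(t)=(-1)^{t-1}/(2^n-1)$ for $t=1,\dots,n$.
Its $n$th finite difference vanishes, which gives $p(0)=1$.
A chain of $|S|$ predictions reveals the sum of the signals common to a set $S$ of experts.
Combining these sums over all $|S|<n$, the principal can estimate $Y$ with residual $\sum_T p(|T|)X_T$.
The error is $(2^n-1)^{-2}$, far below $e^{-4\sqrt n}$, because $p$ only needs to be small at integers.
On the other hand, this rule asks $2^n-2$ questions.
\end{example}

We therefore return to the central question of \cite{FMNW25} in the following form.
\begin{quote}
\textbf{Central question:} \emph{Over all rules, linear or not, what error is achievable at each level of complexity, and how many queries does it take?}
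\end{quote}

\subsection{Results}

In \S~\ref{sec:nonlinear} we show that, when the number of queries is unlimited, nonlinear queries and nonlinear aggregation give no advantage.
Only the smaller of the order and agent budgets matters, and the optimal error is exactly the value of the polynomial problem that \cite{FMNW25} derived for linear rules.
In \S~\ref{sec:sharp} we solve that problem up to a constant factor. Let
\[
\Phi(\delta)=(1+\delta)\ln(1+\delta)+(1-\delta)\ln(1-\delta)=\delta^2+\frac{\delta^4}{6}+\frac{\delta^6}{15}+\cdots.
\]

\begin{theorem*}[Informal]
For every $1\le d<n$, the best error of any rule with order and agent complexity $d$ is within an absolute constant factor of
\[
\frac{e^{-n\Phi(d/n)}}{1+d^2/n}.
\]
\end{theorem*}

For $\sqrt n\le d\le n^{3/4}$, for instance, the error is $\Theta\big(\frac{n}{d^2}e^{-d^2/n}\big)$.
In \S~\ref{sec:joint} we impose all three budgets at once.

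\begin{theorem*}[Informal]
With $q$ queries, order complexity $k$ and agent complexity $a\le n/2$, the best error of any rule is
\[
\exp\left(-\Theta\left(\frac{\min\{k^2,\ a^2,\ a\ln(1+q/a)\}}{n}\right)\right).
\]
\end{theorem*}

Order and agent complexity have the same $\sqrt n$ threshold, but they differ sharply once queries are counted.
Any fixed positive error is achievable with order $O(\sqrt n)$ and $O(n)$ queries.
In contrast, error $1/2$ with agent complexity $O(\sqrt n)$ takes $e^{\Omega(\sqrt n)}$ queries, and with polynomially many queries it takes agent complexity $\Omega(n/\log n)$.

\subsection{Related work}

Robust forecast aggregation was introduced in \cite{ABS18} and studied for many experts in \cite{NR22}; see \cite{CPT26} for recent work on aggregating standard forecasts.
The partial information model is due to \cite{SPU16}.
The query framework, the intersection queries and the reduction of linear rules to a polynomial problem are from \cite{FMNW25}.

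That polynomial problem, whose value we call $\Delta(n,d)$, also governs approximate inclusion--exclusion \cite{LN90} and the approximate degree of OR.
For $\sqrt n\le d<n$ it is known that $\Delta(n,d)=e^{-\Theta(d^2/n)}$ \cite{KLS96,BCWZ99,Erd14}, which already improves the upper bound of \cite{FMNW25}.
Rakhmanov \cite{Rak07} bounds how large a polynomial can be off an equispaced grid on which it is bounded.
Two works are closest to our \S~\ref{sec:sharp}.
Krasikov \cite{Kra02} solves the least-squares version of the problem with discrete Chebyshev polynomials, which determines $\Delta(n,d)^2$ up to a factor of $n$.
The dual polynomial of Bogdanov, Mande, Thaler and Williamson \cite{BMTW19} gives $\Delta(n,d)\ge\Pr[\Bin(n,\frac12)<\frac{n-d}2]$.
When $d/n$ is bounded away from $1$, the square of this tail has the same order as our formula, so in that range the lower bound on $\Delta$ is theirs.
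Our main contribution to the polynomial problem is the matching upper bound, which we have not found in earlier work.
We also give a short proof of the lower bound for all $d$.

The exponent $n/a$ that appears in \S~\ref{sec:joint} parallels the degree--weight tradeoffs for OR \cite{STT12,CTUW14,BW17,BMTW19}, and we borrow from that literature the idea of grouping variables into blocks.
Those results limit the size of a polynomial's coefficients.
Here coefficients are free, rules may be random and nonlinear, and both the number and the depth of the queries are charged.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$.
The letters $c$ and $C$ denote positive absolute constants that may change between occurrences, and asymptotic notation hides only absolute constants.

\subsection{Problem setting}

For each nonempty $T\subseteq[n]$ there is a signal $X_T$.
The signals are independent, with mean zero and finite variances that are not all zero.
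Their joint law $\D$, the \emph{prior}, is known to the experts.
Expert $i$ sees $\cS_i=(X_T)_{T\ni i}$, and the principal wants to estimate $Y=\sum_TX_T$.

A \emph{query} is addressed to one expert $i$, and is a real-valued function of $(\cS_i,\D)$, measurable in $\cS_i$.
An \emph{aggregation rule} is a finite list $\Q$ of queries together with a measurable function that maps the answers to an estimate $A$.
A randomized rule is drawn independently of the signals.
The \emph{error} of a rule is $\sup_\D \E(A-Y)^2/\Var(Y)$.

\subsection{DAG-elicitable queries}

\begin{definition}[\cite{FMNW25}]
A directed acyclic graph $G$ on $\Q\cup\{Y\}$ \emph{elicits} $\Q$ if $Y$ is its only sink and each $Q\in\Q$ has a payment function $\pi$ with the following property.
If $Q$ is addressed to expert $i$ and has out-neighbors $N_G(Q)$, then $Q$ is the unique maximizer over $r\in\mathbb R$ of $\E[\pi(r,N_G(Q))\mid\cS_i]$.
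\end{definition}

Conditional expectations are computed by integrating out the unseen signals, and the condition is required at every realization in the support of the prior.
We consider only rules that some graph elicits.

The \emph{query complexity} of a rule is $|\Q|$.
Its \emph{order complexity} is the largest number of queries on a directed path.
Its \emph{agent complexity} is the largest number of distinct experts whose queries are reachable from a single query, counting that query itself.
Each of the last two is minimized over eliciting graphs.
For a randomized rule we take the maximum over its support.
Let $\err(q,k,a)$ be the infimum of the error over randomized rules whose query, order and agent complexities are at most $q$, $k$ and $a$.
We allow $q=\infty$.

A rule is \emph{linear} if each query is the conditional expectation of a linear combination of its out-neighbors, and $A$ is a linear combination of the answers.
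Such queries are elicited by the quadratic score.

\subsection{Residual polynomials}

Let $\inter(S)=\sum_{T\supseteq S}X_T$, so that $\inter(\emptyset)=Y$. Independence gives
\begin{equation}\label{eq:inter}
\E[\inter(S)\mid\cS_i]=\inter(S\cup\{i\}).
\end{equation}
The output of a linear rule therefore has the form $A=\sum_{S\ne\emptyset}\beta_S\inter(S)$. For any such $A$,
\[
Y-A=\sum_TP(T)X_T,\qquad\text{where}\qquad P(T)=1-\sum_{\emptyset\neq S\subseteq T}\beta_S .
\]
We call a function $P$ of this form a \emph{residual polynomial}.
Its \emph{monomials} are the sets $S$ with $\beta_S\neq0$, and its degree is the size of the largest one.
The error of a randomized linear rule is $\max_{T\neq\emptyset}\E P(T)^2$. Finally, let
\[
\Delta(n,d)=\min\Big\{\max_{t\in[n]}|p(t)| \;:\; p\in\mathbb R[t],\ \deg p\le d,\ p(0)=1\Big\}.
\]

\section{Nonlinear aggregation}\label{sec:nonlinear}

A nonlinear query can ask for a quantile, or pack many numbers into one real answer.
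We show that the graph nevertheless limits what it can reveal.
For a node $Q$ of $G$, let $F_G(Q)$ be the family of sets $S$ such that $S$ is the set of experts on some directed path from $Q$ to $Y$.
In particular $F_G(Y)=\{\emptyset\}$. Let $F_G=\bigcup_{Q\in\Q}F_G(Q)$.

\begin{lemma}\label{lem:reveal}
Fix a Gaussian prior. If $G$ elicits $\Q$, then each node $Q$ of $G$ is a measurable function of $(\inter(S))_{S\in F_G(Q)}$.
\end{lemma}

\begin{proof}
We induct from the sink, where the claim is trivial.
Let $Q$ be addressed to expert $i$, and let $F$ be the union of the families $F_G(Q')$ over $Q'\in N_G(Q)$.
By induction, the payment for a report $r$ is a function of $r$ and $V=(\inter(S))_{S\in F}$.
Write $V=V'+V''$, where $V'=(\inter(S\cup\{i\}))_{S\in F}$ collects the signals that $i$ sees.
The vector $V''$ is independent of $\cS_i$.
Hence the expected payment for each $r$ depends on $\cS_i$ only through $V'$, and so does its unique maximizer $Q$.
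The dependence is measurable because the linear map $\cS_i\mapsto V'$ has a linear right inverse on its range.
Each set $S\cup\{i\}$ with $S\in F$ lies in $F_G(Q)$, which completes the induction.
\end{proof}

Let $\cF$ be a collection of families of nonempty subsets of $[n]$.
Call a residual polynomial \emph{$\cF$-supported} if all its monomials lie in a single member of $\cF$.
Let $\val(\cF)$ be the infimum of $\max_{T\ne\emptyset}\E P(T)^2$ over random $\cF$-supported polynomials $P$ that take finitely many values.

\begin{lemma}\label{lem:dual}
There is a probability distribution $\mu$ on nonempty sets such that $\sum_T\mu_TP(T)^2\ge\val(\cF)$ for every $\cF$-supported $P$.
Under the prior $X_T\sim N(0,\mu_T)$, we have $\Var(Y)=1$, and $\E(A-Y)^2\ge\val(\cF)$ for every rule elicited by a graph $G$ with $F_G$ contained in a member of $\cF$.
\end{lemma}

\begin{proof}
The convex hull of the vectors $(P(T)^2)_{T\neq\emptyset}$ is disjoint from the open convex set $\{v: v_T<\val(\cF)\text{ for all }T\}$.
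A separating functional must be nonnegative, and normalizing it gives $\mu$.
By Lemma~\ref{lem:reveal}, $A$ is a function of $(\inter(S))_{S\in F_G}$.
These variables and $Y$ are jointly Gaussian and centered, so the best such function is linear.
Its loss is $\sum_T\mu_TP(T)^2$ for an $\cF$-supported $P$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $d=\min\{k,a\}$. Then $\err(\infty,k,a)=\Delta(n,d)^2$.
The lower bound holds under a single Gaussian prior, and so it applies even to a principal who knows the prior.
\end{theorem}

\begin{proof}
Let the only member of $\cF$ be the family of nonempty sets of size at most $d$.
Every deterministic rule within the budgets has an eliciting graph with $F_G$ inside this family.
Given a random $\cF$-supported $P$, let $p(t)$ be the average of $\E P(T)$ over $|T|=t$.
Then $p$ is a polynomial of degree at most $d$ with $p(0)=1$, and $p(t)^2\le\max_{T\ne\emptyset}\E P(T)^2$ for $t\in[n]$ by Jensen's inequality.
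Thus $\val(\cF)\ge\Delta(n,d)^2$, and Lemma~\ref{lem:dual} gives the lower bound.
Averaging extends it to randomized rules.

The upper bound is the rule of \cite{FMNW25}.
Write an optimal polynomial as $p(t)=1-\sum_{j=1}^d\beta_j\binom tj$.
Elicit $\inter(S)$ for all $1\le|S|\le d$ using \eqref{eq:inter}, and output $\sum_S\beta_{|S|}\inter(S)$.
The residual polynomial is $p(|T|)$.
\end{proof}

\section{Bounded agent and order complexity}\label{sec:sharp}

Our main result evaluates the error in Theorem~\ref{thm:exact} over the whole range of $d$.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that, whenever $1\le d=\min\{k,a\}<n$,
\[
c\,\frac{e^{-n\Phi(d/n)}}{1+d^2/n}\;\le\;\err(\infty,k,a)=\Delta(n,d)^2\;\le\;C\,\frac{e^{-n\Phi(d/n)}}{1+d^2/n}.
\]
\end{theorem}

For $1\le L\le\sqrt n$, it follows that the least $d$ achieving error $e^{-L}$ satisfies $d^2=n(L-\ln L+O(1))$.
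Also, by symmetrization, the least uniform error of a degree-$d$ approximation to OR on $n$ bits is $\Delta(n,d)/(1+\Delta(n,d))$.
This error is therefore $\Theta\big(e^{-n\Phi(d/n)/2}/(1+d/\sqrt n)\big)$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Define
\[
B_d=\frac{(n+d)!\,(n-d)!}{n!^2}=\prod_{i=1}^d\frac{n+i}{n-i+1},
\qquad
\Psi(n,d)=\frac{\sqrt{1-d/n}}{(1+d^2/n)\,B_d}.
\]
Stirling's formula gives $B_d=\Theta\big(\sqrt{1-d/n}\;e^{n\Phi(d/n)}\big)$ for $1\le d<n$.
It is therefore enough to show that $\Delta(n,d)^2=\Theta(\Psi(n,d))$.

For the upper bound we replace the Chebyshev polynomial used in \cite{FMNW25} by a discrete analogue, the Hahn polynomial with both parameters equal to $-\frac12$:
\begin{equation}\label{eq:hahn}
y_d(x)=\sum_{j=0}^d\frac{(-d)_j\,(d)_j\,(-x)_j}{(\frac12)_j\,(-n)_j\,j!},
\end{equation}
where $(z)_j=z(z+1)\cdots(z+j-1)$.
Its oscillations on the grid do not have even height.
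The tallest occur where its sign alternates from one integer to the next, so we cancel them by adding neighboring values:
\[
u(x)=y_d(x)+y_d(x+1).
\]
We bound $u$ on the grid with a discrete version of Sonin's method \cite[\S7.31]{Sze75}, which builds a monotone quadratic form from a second-order equation.
We estimate $u$ just outside the grid from the series \eqref{eq:hahn}.
The next three lemmas are proved in Appendix~\ref{app:sharp}.

\begin{lemma}\label{lem:grid}
If $n$ is odd and $1\le d<n$, then $u(x)^2\le16B_d\sqrt{2(n-d+2)/n}$ for $x=0,\dots,n-1$.
\end{lemma}

\begin{lemma}\label{lem:outside}
If $1\le d<n$, then $u(-1)^2\ge\frac45\big(1+\frac{d^2}{n+1}\big)B_d^2$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If $1\le d<n$, then $\Delta(n,d)^2\ge c\,\Psi(n,d)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound is Lemma~\ref{lem:lower}.
For odd $n$, the polynomial $p(t)=u(t-1)/u(-1)$ gives $\Delta(n,d)^2=O(\Psi(n,d))$ by Lemmas~\ref{lem:grid} and~\ref{lem:outside}.
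For even $n$ and $d\ge2$, multiplying by $1-t/n$ shows that $\Delta(n,d)\le\Delta(n-1,d-1)$.
Replacing $(n,d)$ by $(n-1,d-1)$ divides $B_d$ by $(n+d)(n+d-1)/n^2\le4$, so $\Psi(n-1,d-1)=O(\Psi(n,d))$.
For $d=1$ we have $\Delta(n,1)\le1=O(\Psi(n,1))$.
\end{proof}

The next section needs only the following weaker estimate, which is known \cite{KLS96,BCWZ99,Erd14}.
We use Markov's inequality in this form: a polynomial $\varphi$ of degree at most $r$ satisfies $|\varphi'(0)|\le2r^2\max_{[0,1]}|\varphi|$.

\begin{corollary}\label{cor:exp}
For $1\le d<n$ we have $e^{-Cd^2/n}\le\Delta(n,d)^2\le Ce^{-d^2/n}$.
\end{corollary}

\begin{proof}
Since $\delta^2\le\Phi(\delta)\le2\delta^2$, Theorem~\ref{thm:sharp} gives the upper bound, and the lower bound when $d^2>n/4$.
Otherwise, let $p$ be optimal and apply Markov's inequality to $\varphi(\sigma)=\E\,p(\Bin(n,\sigma))$, which is bounded by $1$ on $[0,1]$.
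As $\varphi'(0)=n(p(1)-1)$, we get $\Delta(n,d)\ge1-2d^2/n\ge e^{-4d^2/n}$.
\end{proof}

\section{Bounded query, agent and order complexity}\label{sec:joint}

The rule in Theorem~\ref{thm:exact} asks $\sum_{j=1}^d\binom nj$ questions.
We now determine what can be done with fewer.

\begin{theorem}\label{thm:joint}
Let $q,k,a$ be positive integers, and let $M=\min\{k^2,\,a^2,\,a\ln(1+q/a)\}$.
Then $\err(q,k,a)\le e^{-cM/n}$, and a randomized linear rule achieves this bound.
If $a\le n/2$, then also $\err(q,k,a)\ge e^{-CM/n}$.
\end{theorem}

The theorem rests on three lemmas, which we motivate here and prove in Appendix~\ref{app:joint}.

\subsection{Layered rules}

Fix lists $R_1,\dots,R_k$ of experts, with repetition allowed, and real numbers $c_1,\dots,c_k$.
Put $W_0=Y$.
In layer $j$, ask each entry $i$ of $R_j$ for $\E[W_{j-1}\mid\cS_i]$, and let $W_j$ be $W_{j-1}$ minus $c_j$ times the sum of these answers.
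Output $A=Y-W_k$, which is a linear combination of the answers.
This \emph{layered rule} generalizes the difference queries of \cite{FMNW25}.
It is linear, has order at most $k$, and asks $\sum_j|R_j|$ queries.
By induction its residual polynomial is
\begin{equation}\label{eq:layers}
P(T)=\prod_{j=1}^k\big(1-c_j|R_j\cap T|\big),
\end{equation}
where entries are counted with multiplicity.

Taking every $R_j=[n]$ costs $n$ queries per layer.
However, a factor $1-|T|/r$ with a large root $r$ needs only a rough estimate of $|T|$, which a small random sample provides.
We choose the roots so that the product decays fast enough to absorb the sampling noise, while the sample sizes remain summable.

\begin{lemma}\label{lem:thin}
For all integers $n,L\ge1$ there is a randomized layered rule on $n$ experts with order at most $C\sqrt{nL}$, at most $CnL$ queries, and error at most $e^{-L}$.
\end{lemma}

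To limit agent complexity, we run this rule on many small random groups and take a signed combination of the results.

\begin{lemma}\label{lem:local}
There is a constant $C$ such that, for all integers $L\ge1$ and $C\sqrt{nL}\le a\le n$, some randomized linear rule has agent complexity at most $a$, order at most $C\sqrt{nL}$, at most $ae^{CLn/a}$ queries, and error at most $e^{-L}$.
\end{lemma}

\subsection{Random restrictions}

Let $\cF_{q,a}$ consist of all families $\bigcup_{j=1}^q\{S: i_j\in S\subseteq I_j\}$, where $i_j\in I_j\subseteq[n]$ and $|I_j|\le a$.
A rule with at most $q$ queries and agent complexity at most $a$ has an eliciting graph $G$ with $F_G$ inside such a family.
Indeed, let $i_j$ be the expert who answers the $j$th query, and let $I_j$ be the set of experts reachable from it.

For the lower bound we confine the signals to a random set of about $mn/a$ experts, where $m=\ln(1+q/a)$.
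On that set the residual polynomial usually has degree $O(m)$, so the bounds of \S~\ref{sec:sharp} apply.

\begin{lemma}\label{lem:restrict}
Let $a\le\min\{q,n/2\}$ and $m=\ln(1+q/a)$. If $200m\le a$, then $\val(\cF_{q,a})\ge e^{-Cam/n}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:joint}}

\paragraph{Lower bound.}
Agent complexity never exceeds $q$, and $M$ is nondecreasing in $a$, so we may assume $a\le q$.
Let $d=\min\{k,a\}\le n/2$.
Theorem~\ref{thm:exact} and Corollary~\ref{cor:exp} give error at least $e^{-Cd^2/n}$.
If $200m>a$, then $d^2\le200am$ and we are done.
Otherwise Lemmas~\ref{lem:dual} and~\ref{lem:restrict} also give error at least $e^{-Cam/n}$.

\paragraph{Upper bound.}
Fix a constant $C\ge1$ that works in Lemmas~\ref{lem:thin} and~\ref{lem:local}, and let $\Gamma=C^2+1$.
We claim that if $n'$ and $L$ are positive integers with $M\ge\Gamma n'L$, then error $e^{-L}$ is achievable on $n'$ experts within the budgets.
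Note that $k,a\ge\sqrt M\ge C\sqrt{n'L}$.
If $a\ge n'$, use Lemma~\ref{lem:thin}, as $q\ge M\ge Cn'L$.
If $a<n'$, use Lemma~\ref{lem:local}, as $q\ge a(e^{\Gamma Ln'/a}-1)\ge ae^{CLn'/a}$.

If $M\ge\Gamma n$, take $n'=n$ and $L=\lfloor M/(\Gamma n)\rfloor$.
If $\Gamma\le M<\Gamma n$, take $L=1$ and $n'=\lfloor M/\Gamma\rfloor$, and run the rule on a uniformly random set $U$ of $n'$ experts.
Its residual polynomial is $P(T\cap U)$, and $U$ meets any nonempty $T$ with probability at least $n'/n$.
The error is thus at most $1-(1-e^{-1})n'/n$.
If $M<\Gamma$, output the forecast of a random expert, for an error of $1-1/n$.
In each case the error is at most $e^{-cM/n}$. \qed

\section{Discussion}

\subsection{Leading constants}

Theorem~\ref{thm:sharp} identifies the exponent and the polynomial factor of the error, but not its leading constant.
Theorem~\ref{thm:joint} is coarser, since it determines the logarithm of the error up to a constant factor.
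We do not know the sharp constant in either statement.

\subsection{Queries that involve most experts}

The lower bound in Theorem~\ref{thm:joint} needs some restriction on $a$, because $q=k=a=n$ already allows error zero \cite{FMNW25}.
For $a>n/2$, the upper bound still holds, and Theorem~\ref{thm:sharp} settles the case of unlimited queries.
We leave open the full tradeoff with $q$ in that range.

\subsection{Correlated signals}

Our lower bounds carry over to any class of priors that contains the independent Gaussian ones.
Our rules rely on \eqref{eq:inter}, and hence on independence.
It would be interesting to know whether layered rules remain accurate under a substitutes condition such as those of \cite{NR22}.

\appendix
\section{Omitted proofs}

\subsection{Proofs from \S~\ref{sec:sharp}}\label{app:sharp}

We use two standard identities for the Hahn polynomials \eqref{eq:hahn}; see \cite[\S9.5]{KoLS10}.
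First, $y_0=1$, $y_1=1-2x/n$, and
\begin{equation}\label{eq:rec}
(n-k)\,y_{k+1}(x)+(n+k)\,y_{k-1}(x)=2(n-2x)\,y_k(x)\qquad(1\le k<n).
\end{equation}
In particular, $y_k(n-x)=(-1)^ky_k(x)$.
Second, write $y=y_d$, $\lambda=d^2$ and $v(x)=y(x+1)-y(x)$. Then
\begin{equation}\label{eq:diff}
b(x)v(x)-\bar b(x)v(x-1)=-\lambda y(x),
\end{equation}
where $b(x)=(x+\frac12)(n-x)$ and $\bar b(x)=x(n+\frac12-x)$.

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Let $x_0=(n-1)/2$.
Since $|u(n-1-x)|=|u(x)|$, it suffices to treat integers $0\le x\le x_0$. Put
\[
g(x)=b(x)-\bar b(x)=\tfrac n2-x>0,\qquad
h(x)=4x(n-1-x)+3n-\lambda,\qquad
V(x)=\lambda u(x)^2+h(x)v(x)^2 .
\]
Expanding, with $b,\bar b,g$ evaluated at $x$, gives
\begin{equation}\label{eq:h}
h(x)=4b+2g-\lambda,\qquad h(x-1)=4\bar b-2g-\lambda,\qquad h(x)-h(x-1)=8g .
\end{equation}

\emph{Step 1: $V$ is positive and nondecreasing.}
Write $v=v(x)$ and $v'=v(x-1)$.
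We have $u(x)-u(x-1)=v+v'$ and $u(x)+u(x-1)=4y(x)+v-v'$. By \eqref{eq:diff},
\[
\lambda\big(u(x)^2-u(x-1)^2\big)=(v+v')\big((\lambda-4b)v-(\lambda-4\bar b)v'\big)
=(\lambda-4b)v^2-(\lambda-4\bar b)v'^2-4gvv'.
\]
Adding $h(x)v^2-h(x-1)v'^2$ and using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:sonin}
V(x)-V(x-1)=2g(x)\big(v(x)-v(x-1)\big)^2\ge0 .
\end{equation}
Also $y(0)=1$ and $y(1)=1-2\lambda/n$, so $V(0)=4\lambda+4\lambda^2/n>0$.

\emph{Step 2: $\lambda u(x)^2\le4V(x_0)$.}
The function $h$ increases on $[0,x_0]$, and $h(x_0)=n^2+n+1-d^2>0$.
Let $x_1$ be the least nonnegative integer with $h(x_1)\ge0$.
For $x\ge x_1$ we have $\lambda u(x)^2\le V(x)\le V(x_0)$.
It remains to treat $x<x_1$, so suppose $x_1\ge1$.

Let $z(x)=(-1)^xy(x)$.
Equation \eqref{eq:diff} reads $b\,z(x+1)=(\lambda-b-\bar b)z(x)-\bar b\,z(x-1)$.
So if $x=0$ (where $\bar b=0$), or if $z(x)\ge z(x-1)$, then
\[
b\,z(x+1)\ge(\lambda-b-2\bar b)\,z(x).
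\]
For $x<x_1$, the inequality $h(x)<0$ gives $\lambda-b-2\bar b>5b-4\bar b\ge b$.
By induction, $1=z(0)\le z(1)\le\dots\le z(x_1)$.
At $x=x_1$, the inequality $h(x_1-1)<0$ gives $\lambda-b-2\bar b>4\bar b-3b\ge-b$, because $2\bar b\ge b$ when $x\ge1$.
Hence $z(x_1+1)+z(x_1)\ge0$.

Now $v(j)=(-1)^{j+1}(z(j+1)+z(j))$.
So $v$ alternates in sign on $0,\dots,x_1$, and $|v|$ is nondecreasing on $0,\dots,x_1-1$.
It follows that $|v(j)-v(j-1)|\ge|v(x)|$ whenever $x<j\le x_1$.
By \eqref{eq:h} and \eqref{eq:sonin},
\[
-h(x)v(x)^2\le\big(h(x_1)-h(x)\big)v(x)^2=\sum_{j=x+1}^{x_1}8g(j)v(x)^2\le4\big(V(x_1)-V(x)\big).
\]
Therefore $\lambda u(x)^2\le4V(x_1)-3V(x)\le4V(x_0)$.

\emph{Step 3: the value $V(x_0)$.}
Let $f_k=y_k(x_0)$.
By \eqref{eq:rec}, $f_0=1$, $f_1=1/n$ and $(n-k)f_{k+1}+(n+k)f_{k-1}=2f_k$.
Substitution verifies the solution
\[
f_{2m}=(-1)^m\prod_{i=1}^m\frac{n+2i}{n-2i+2},\qquad f_{2m+1}=\frac{2m+1}{n-2m}\,f_{2m}.
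\]
Using $(\frac s{s-1})^2\le\frac s{s-2}$ and $(\frac{s-1}s)^2\le\frac{s-1}{s+1}$, and then telescoping, we get
\[
\left(\frac{f_{2m}^2}{B_{2m}}\right)^2=\prod_{i=1}^m\left(\frac{n+2i}{n+2i-1}\cdot\frac{n-2i+1}{n-2i+2}\right)^2
\le\frac{n+2m}{n}\cdot\frac{n-2m+1}{n+1}\le\frac{2(n-2m+1)}n .
\]
By symmetry, $y(x_0+1)=(-1)^df_d$.
If $d$ is even, then $v(x_0)=0$ and $V(x_0)=4\lambda f_d^2$.
If $d$ is odd, then $u(x_0)=0$, and $h(x_0)\le(n+d)(n-d+1)$ gives
\[
V(x_0)=4h(x_0)f_d^2\le4\lambda\,\frac{n+d}{n-d+1}\,f_{d-1}^2=4\lambda\,\frac{B_d}{B_{d-1}}\,f_{d-1}^2 .
\]
In both cases $V(x_0)\le4\lambda B_d\sqrt{2(n-d+2)/n}$, and Step 2 finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outside}]
By \eqref{eq:hahn}, $y_d(-1)=\sum_{j=0}^dw_j\gamma_j$, where
\[
w_j=\frac{(-d)_j(d)_j}{(-n)_j\,j!}\ge0,\qquad\gamma_j=\frac{j!}{(\frac12)_j}\ge\sqrt{j+1}.
\]
The bound on $\gamma_j$ follows by induction from $(\frac{2j+2}{2j+1})^2\ge\frac{j+2}{j+1}$.
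The Chu--Vandermonde identity says that $\sum_j\frac{(-r)_j(\alpha)_j}{(\beta)_j\,j!}=\frac{(\beta-\alpha)_r}{(\beta)_r}$ for an integer $r\ge0$.
Applying it with $(r,\alpha,\beta)=(d-i,d+i,i-n)$ for $i=0,1,2$ gives
\[
\sum_jw_j=B_d,\qquad\sum_jjw_j=\frac{d^2}{n+1}B_d,\qquad\sum_jj(j-1)w_j=\frac{d^2(d^2-1)}{(n+1)(n+2)}B_d ,
\]
where the last identity is trivial if $d=1$.
Let $Z$ equal $j+1$ with probability $w_j/B_d$, and let $m=d^2/(n+1)$.
Then $\E Z=1+m$ and $\Var Z\le m$, so $\E Z^2\le\frac54(1+m)^2$.
H\"older's inequality gives $(\E\sqrt Z)^2\ge(\E Z)^3/\E Z^2\ge\frac45(1+m)$.
Finally, $u(-1)=y_d(-1)+1\ge B_d\,\E\sqrt Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $G_0,\dots,G_n$ be the discrete Chebyshev polynomials.
They are orthogonal for the counting measure on $\{0,\dots,n\}$, and we normalize them by $G_k(0)=1$.
Their norms and three-term recurrence \cite[\S9.5, with $\alpha=\beta=0$]{KoLS10} give, for $k\le n$,
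\[
h_k:=\sum_{t=0}^nG_k(t)^2=\frac{n+k+1}{2k+1}B_k,\qquad
\sum_{t=0}^n\big(t-\tfrac n2\big)^2G_k(t)^2=(\rho_k+\rho_{k+1})h_k,
\]
where $\rho_k=\frac{k^2((n+1)^2-k^2)}{4(4k^2-1)}$.
Let $p$ attain $\Delta=\Delta(n,d)$.

\emph{Case $d\le n/2$.}
For $k<n$ we have $1/h_k=1/B_k-1/B_{k+1}$.
Let $1\le\ell\le n$, and let $r$ be a polynomial of degree less than $\ell$.
Expanding $r$ in the $G_k$ and applying Cauchy--Schwarz gives $r(0)^2\le(1-1/B_\ell)\sum_{t=0}^nr(t)^2$. Equivalently,
\begin{equation}\label{eq:l2}
r(0)^2\le(B_\ell-1)\sum_{t=1}^nr(t)^2,
\end{equation}
with equality for $r=\sum_{k<\ell}G_k/h_k$.
(This is the least-squares bound of \cite{Kra02}.)
Take this extremal $r$, and apply \eqref{eq:l2} to the product $pr$ with $d+\ell$ in place of $\ell$.
Provided $d+\ell\le n$, we get $\Delta^2\ge(B_\ell-1)/B_{d+\ell}$.

Choose $\ell=\lceil n/(4(d+\sqrt n))\rceil$.
Then $n-d-\ell+1>n/4$, so $d+\ell\le n$.
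Also $\ell\le2\sqrt n$, so $\ell(2d+\ell)\le n/2+2(d+\sqrt n)\le7n/2$.
From $B_k=\prod_{i\le k}(1+\frac{2i-1}{n-i+1})$ we obtain
\[
B_\ell-1\ge\frac{\ell^2}n\ge\frac1{32(1+d^2/n)},\qquad
\ln\frac{B_{d+\ell}}{B_d}\le\frac{\ell(2d+\ell)}{n-d-\ell+1}\le14 .
\]
Thus $\Delta^2\ge c\,\Psi(n,d)$.

\emph{Case $d>n/2$.}
Orthogonality of $p$ and $G_{d+1}$ gives $1\le\Delta\sum_{t=1}^n|G_{d+1}(t)|$.
Let $\sigma^2=n(n-d)\ge1$.
Then $\rho_{d+1}+\rho_{d+2}\le\frac16((n+1)^2-(d+1)^2)\le\sigma^2$. By Cauchy--Schwarz,
\[
\Delta^{-2}\le\sum_{t=0}^n\big(\sigma^2+(t-\tfrac n2)^2\big)G_{d+1}(t)^2\cdot\sum_{t=0}^n\frac1{\sigma^2+(t-\frac n2)^2}
\le2\sigma^2h_{d+1}\Big(\frac\pi\sigma+\frac1{\sigma^2}\Big)\le9\sigma h_{d+1}.
\]
Here $h_{d+1}\le\frac32B_{d+1}\le\frac{3n}{n-d}B_d$.
So $\Delta^{-2}\le27nB_d/\sqrt{1-d/n}$, and $n\le4d^2/n$ completes the proof.
\end{proof}

\subsection{Proofs from \S~\ref{sec:joint}}\label{app:joint}

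The next lemma supplies the roots $r_j$ and the noise levels $s_j$ of our layered rule.
Its proof uses Ingham's product of sinc functions \cite{Ing34}, and accounts for the noise by evaluating that product off the real axis.

\begin{lemma}\label{lem:roots}
For every real $K\ge1$ there is a list of $O(K)$ pairs $(r_j,s_j)$ of positive numbers, with $\sum_j1/s_j=O(1)$, such that
\[
F(\tau):=\prod_j\left[\Big(1-\frac\tau{r_j}\Big)^2+\frac{\tau s_j}{r_j^2}\right]\le\frac{1}{e^3\tau^2}\qquad\text{for all }1\le\tau\le K^2 .
\]
\end{lemma}

\begin{proof}
Let $\kappa_i=8i^{-8/7}$ and $\kappa=\sum_{i\ge1}\kappa_i<\infty$.
Let $\Xi$ be the multiset $\{j/\kappa_i:i,j\ge1\}$.
At most $\kappa y$ of its elements are at most $y$, so partial summation gives
\begin{equation}\label{eq:tail}
\sum_{\xi\in\Xi,\ \xi>y}\xi^{-\alpha}\le\frac{\alpha}{\alpha-1}\,\kappa\,y^{1-\alpha}\qquad(\alpha>1).
\end{equation}
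Define
\[
H(z)=\prod_{\xi\in\Xi}\Big(1-\frac{z^2}{\xi^2}\Big)=\prod_{i\ge1}\frac{\sin(\pi\kappa_iz)}{\pi\kappa_iz}.
\]
We have $|\sin w/w|\le e^{|\operatorname{Im}w|}\min\{1,1/|w|\}$.
For $x\ge1$, the number of $i$ with $\kappa_ix\ge1$ is $\lfloor(8x)^{7/8}\rfloor\ge5x^{3/4}$. Hence
\begin{equation}\label{eq:ingham}
|H(z)|^2\le\exp\big(2\pi\kappa|\operatorname{Im}z|-10x^{3/4}\big)\qquad\text{whenever }|z|\ge x\ge1 .
\end{equation}

Fix a constant $\delta>0$ with $(2\pi\sqrt\delta+2\delta)\kappa\le1$.
Our list has two parts.
The first contains the pair $(\xi^2,\delta\xi^{3/2})$ for each $\xi\in\Xi$ with $\xi\le2K$.
The second contains $\lceil12\kappa K\rceil$ copies of $(2K^2,2K^2)$.
There are $O(K)$ pairs, and $\sum_j1/s_j=O(1)$ because $\sum_{\xi\in\Xi}\xi^{-3/2}$ converges.

Write $\tau=x^2$ with $1\le x\le K$.
Define $z$ by $z^2=x^2+\mathrm i\sqrt\delta\,x(2x)^{3/4}$ and $\operatorname{Re}z>0$.
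Then $\operatorname{Re}z\ge x$, and so $|\operatorname{Im}z|\le\sqrt\delta\,x^{3/4}$.
For $\xi\in\Xi$, put
\[
\theta_\xi=\Big|1-\frac{z^2}{\xi^2}\Big|^2=\Big(1-\frac{x^2}{\xi^2}\Big)^2+\frac{\delta x^2(2x)^{3/2}}{\xi^4}.
\]
The factor of $F(\tau)$ that belongs to $\xi\le2K$ is $(1-x^2/\xi^2)^2+\delta x^2\xi^{-5/2}$. We compare it with $\theta_\xi$.
\begin{itemize}
\item If $\xi\le2x$, the factor is at most $\theta_\xi$.
\item If $2x<\xi\le2K$, then $\theta_\xi\ge9/16$, so the factor is at most $\theta_\xi\exp(2\delta x^2\xi^{-5/2})$.
\item If $\xi>2K$, there is no factor, and $1\le\theta_\xi\exp(3x^2/\xi^2)$ because $x^2/\xi^2\le1/4$.
\end{itemize}
By \eqref{eq:tail} and \eqref{eq:ingham}, the first part of the list contributes at most
\[
|H(z)|^2\exp\big(2\delta\kappa\sqrt x+3\kappa x^2/K\big)\le\exp\big(-9x^{3/4}+3\kappa x^2/K\big).
\]
Each factor from the second part equals $1-w+w^2\le e^{-w/2}$, where $w=x^2/(2K^2)\le1/2$.
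Together these contribute at most $\exp(-3\kappa x^2/K)$.
Thus $F(\tau)\le\exp(-9\tau^{3/8})$, and $\tau^{3/8}\ge1+\frac38\ln\tau$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
As in \cite{KLS96}, we cancel small values of $t=|T|$ exactly and damp the rest.
For $\ell=1,\dots,\min\{L,n\}$, use a layer that contains all $n$ experts and has coefficient $1/\ell$.
If $L\ge n$, the residual polynomial \eqref{eq:layers} already vanishes on nonempty sets, and we are done.

Otherwise, take the list from Lemma~\ref{lem:roots} with $K=\sqrt{n/L}$.
For each pair $(r_j,s_j)$, add $L$ independent layers.
Each consists of $b_j=\lceil n/(Ls_j)\rceil$ independent uniformly random experts and has coefficient $c_j=n/(b_jLr_j)$.
In total there are $L+O(LK)=O(\sqrt{nL})$ layers and $nL+L\sum_jb_j=O(nL)$ queries.

Let $\tau=t/L$.
If $1\le t\le L$, then $P(T)=0$.
If $t>L$, the first $L$ layers contribute a factor of absolute value $\binom{t-1}L\le(e\tau)^L$.
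For a random layer $R$, the variable $c_j|R\cap T|$ has mean $\tau/r_j$ and variance at most $c_j^2b_jt/n\le\tau s_j/r_j^2$.
By independence,
\[
\E P(T)^2\le\big((e\tau)^2F(\tau)\big)^L\le e^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $m=\lceil C_1Ln/a\rceil\ge L$, for a constant $C_1\ge1$ chosen below.
If $C^2\ge2C_1$, then $m\le a$.
Let $b=\lfloor a/m\rfloor$, and split the experts into $K=\lceil n/b\rceil$ nonempty blocks of size at most $b$.
Then $m\le K\le4nm/a$, so $m^2/K\ge C_1L/4$.
By Corollary~\ref{cor:exp} (or because $\Delta(K,K)=0$), a large enough $C_1$ gives a polynomial $p$ of degree at most $m$ with $p(0)=1$ and $|p|\le e^{-L}/3$ on $[K]$. Expand it as
\[
p(h)=\sum_{j=0}^mc_j\binom{K-h}j\Big/\binom Kj,\qquad\text{so that}\qquad\sum_{j=0}^mc_j=1 .
\]
The polynomial $\sum_jc_j\sigma^j=\E\,p(\Bin(K,1-\sigma))$ is bounded by $1$ on $[0,1]$.
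Lagrange interpolation at the points $0,\frac1m,\dots,1$ therefore gives
\[
\sum_j|c_j|\le\sum_{i=0}^m\frac{(2m)^m}{i!\,(m-i)!}=\frac{(4m)^m}{m!}\le(4e)^m .
\]

Let $\eta=e^{-L}(4e)^{-m}/3$, $N=\lceil\eta^{-2}\rceil$ and $L'=\lceil2\ln(1/\eta)\rceil=O(m)$.
For each $j\in[m]$, draw $N$ independent groups $U$, each a union of $j$ distinct uniformly random blocks.
Each group has at most $mb\le a$ experts.
Run the rule of Lemma~\ref{lem:thin} with parameter $L'$ separately on each group.
Let $\bar A_j$ be the average of the $N$ outputs for $j$, and output $\sum_{j=1}^mc_j\bar A_j$.
This rule has agent complexity at most $a$ and order $O(\sqrt{aL'})=O(\sqrt{nL})$.
It asks $mN\cdot O(aL')=ae^{O(Ln/a)}$ queries.

Its residual polynomial is $P=c_0+\sum_{j=1}^mc_j\bar P_j$, where $\bar P_j$ is the average of the residual polynomials $P_U$ of the $N$ groups for $j$.
Fix a set $T$ that meets $h\ge1$ blocks, and let $\|\cdot\|_2$ denote the $L^2$ norm over the rule's randomness.
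Given $U$, we have $P_U(T)=1$ if $T\cap U=\emptyset$, and $\E P_U(T)^2\le\eta^2$ otherwise.
So $P_U(T)$ is within $\eta$ in norm of the indicator that $T\cap U=\emptyset$.
That indicator has mean $\binom{K-h}j/\binom Kj$, and an average of $N$ independent copies has standard deviation at most $\eta$. Hence
\[
\|P(T)\|_2\le|p(h)|+2\eta\sum_j|c_j|\le e^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
Let $P$ be a random $\cF_{q,a}$-supported polynomial, and let $\varepsilon=\max_{T\ne\emptyset}\E P(T)^2$.
We may assume $\varepsilon\le1$. Put
\[
n'=\lceil200mn/a\rceil\le n,\qquad\nu=n'a/n,\qquad r_0=\lceil3\nu/2\rceil .
\]
Since $m\ge\ln2$ and $a\le n/2$, we have $138\le200m\le\nu\le n'/2$.
Thus $r_0<n'$ and $r_0^2/n'=O(am/n)$.
Let $U$ be a uniformly random set of $n'$ experts, independent of $P$.
Let $D$ be the degree of the restriction of $P$ to subsets of $U$.

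\emph{Step 1: $D$ is small.}
Condition on $P$, and fix pairs $(i_j,I_j)$ that cover its monomials.
If $D>r$, then some $j$ has $i_j\in U$ and $|I_j\cap U|-1\ge r$.
Given $i_j\in U$, the variable $|I_j\cap U|-1$ is hypergeometric with mean at most $\nu$.
The Chernoff bound applies to such variables \cite{Hoe63}.
For $r\ge r_0$, it bounds the probability of a value at least $r$ by $e^{-\nu}(e\nu/r)^r\le e^{-r/15}$.
Using $q/a\le e^m\le e^{\nu/200}$ and $\nu\ge138$, we get
\begin{equation}\label{eq:deg}
\Pr[D>r]\le\frac qa\,\nu e^{-r/15}\le\nu e^{\nu/200-\nu/20}\,e^{-r/30}\le\tfrac12e^{-r/30}\qquad(r\ge r_0).
\end{equation}

\emph{Step 2: a bound for small error.}
By Lemma~\ref{lem:dual} and the proof of Theorem~\ref{thm:exact}, there is a distribution on the nonempty subsets of $U$ under which every residual polynomial of degree at most $r_0$ has mean square at least $\Delta(n',r_0)^2$.
It does not depend on $P$.
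Drawing $T$ from it, and using \eqref{eq:deg} and Corollary~\ref{cor:exp}, we get
\begin{equation}\label{eq:small}
\varepsilon\ge\Pr[D\le r_0]\;\Delta(n',r_0)^2\ge\tfrac12e^{-Cam/n}.
\end{equation}

\emph{Step 3: a bound for error near one.}
Now let $T$ contain each member of $U$ independently with probability $\sigma$, and put $\varphi(\sigma)=\E[P(T)\mid P,U]$.
This is a polynomial of degree at most $D$, with $\varphi'(0)=\sum_{i\in U}(P(\{i\})-1)$.
So $-\E\varphi'(0)\ge n'(1-\sqrt\varepsilon)$.
Since $P(\emptyset)=1$ and $\varepsilon\le1$, we have $\E P(T)^2\le1$.
For any event $\mathcal E$ determined by $(P,U)$, Cauchy--Schwarz then bounds the polynomial $\E[\varphi\mathbf 1_{\mathcal E}]$ by $\sqrt{\Pr[\mathcal E]}$ on $[0,1]$.
Apply Markov's inequality to this polynomial for the event $D\le r_0$ and for each event $D=r$ with $r>r_0$. By \eqref{eq:deg},
\[
n'(1-\sqrt\varepsilon)\le2r_0^2+2\sum_{r>r_0}r^2e^{-(r-1)/60}=O(r_0^2).
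\]
Therefore $\varepsilon\ge1-C'am/n$ for an absolute constant $C'$.

If $C'am/n\le1/2$, this gives $\varepsilon\ge e^{-2C'am/n}$.
Otherwise the factor $\frac12$ in \eqref{eq:small} can be absorbed into the exponent.
\end{proof}

\end{document}
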